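# The horofunction boundary of large-type Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walsh determined the horofunction boundary and the Busemann points of the two-generator Artin groups. We solve the same problem, with the Artin generators and in every rank, for all large-type and all triangle-free Artin groups. The Busemann points are characterised by local conditions, and the non-Busemann points are listed explicitly. Besides those induced from a dihedral coset, there are new ones supported on finite or infinite chains of such cosets.

## 1. Introduction

Let $S$ be a finite set with $|S|\ge2$, with labels $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$. The Artin group $A$ has generators $S$ and, for each finite label, the relation $sts\cdots=tst\cdots$ with $m_{st}$ letters on each side. The subgroup $A_{st}=\langle s,t\rangle$ is the two-generator Artin group with label $m_{st}$ [L]. We identify $A$ with its Cayley graph, with metric $d$. The edge from $x$ to $xs^{\pm1}$ has *name* $s$. *Inversion* is the automorphism sending every generator to its inverse.

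For a connected locally finite graph $X$, let $\overline X$ be the closure of the functions $d(\cdot,z)$, modulo constants, under pointwise convergence. We identify $z$ with $d(\cdot,z)$. Points of $\overline X\setminus X$ are *horofunctions*, and limits of geodesic rays are *Busemann points*. Call a point of $\overline X$ *regular* if it is a vertex or a Busemann point, and *singular* otherwise.

### Previous results

If $m_{ab}=\infty$, then $\overline{A_{ab}}$ is a tree with its ends. If $m_{ab}=2$, it is $(\mathbb Z\cup\{\pm\infty\})^2$. In both cases all points are regular.

Let $3\le m=m_{ab}<\infty$, and let $\Delta=aba\cdots$ have $m$ letters. Each element of $A_{ab}$ is uniquely $w\Delta^r$, where $w$ is a positive word with no alternating subword of length $m$. Let $n_i(w)$ count the maximal alternating subwords of length $i$. Give $w\Delta^r$ the coordinates $(\mathbf p,w)$, where $p_0=r$ and $p_i-p_{i-1}=n_{m-i}(w)$ for $1\le i<m$.

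**Theorem (Walsh [W]).** *These coordinates identify $\overline{A_{ab}}$ with the space of pairs $(\mathbf p,w)$, where $\mathbf p\in(\mathbb Z\cup\{\pm\infty\})^m$, the word $w$ may be infinite, and $p_i-p_{i-1}\ge n_{m-i}(w)$ whenever the left side is defined, with equality if $w$ is finite. The word is ignored if $\mathbf p\equiv+\infty$ or $\mathbf p\equiv-\infty$. A point is regular exactly when all these inequalities are equalities.*

In higher rank, Webster and Winchester [WW] showed that braid groups have non-Busemann points. For right-angled Artin groups the boundary is the Roller boundary (Bader–Guralnik; see [FLM]). Geodesics in large-type groups were described by Holt and Rees [HR]; see also [CHR]. To my knowledge, the boundary of large-type groups had not been determined beyond Walsh's theorem.

### New results

A *triangle* is a set of three generators whose three labels are finite. We assume throughout:

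**(H)** *No triangle has a label equal to $2$.*

This holds for all large-type groups (all $m_{st}\ge3$) and all triangle-free groups.

A *line* is a coset $x\langle s\rangle$, and a *sheet* is a coset $xA_{st}$. Their *types* are $\{s\}$ and $\{s,t\}$. We will see that each $x\in A$ has a unique nearest point $\pi_Dx$ in each sheet $D$, and that restriction embeds $\overline A$ homeomorphically in $\prod_D\overline D$. Theorems A and B determine the image.

Given a function $f$, write $x\to y$ if $x,y$ are adjacent and $f(y)=f(x)-1$. If this edge has name $s$, say that $x$ has an *$s$-descent*. Consider the condition:

**(T)** *There is no triangle $\{r,s,t\}$ and edge $x\to y$ named $s$ such that $x$ has an $r$-descent and $y$ has a $t$-descent.*

**Theorem A.** *A function $f:A\to\mathbb Z$ is a regular point of $\overline A$ if and only if it satisfies (T) and its restriction to every sheet $D$ is a regular point of $\overline D$. Every point of $\overline A$ satisfies (T). Hence a horofunction is a Busemann point if and only if all its restrictions to sheets are regular.*

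To list the singular points, suppose $3\le m_{ab}<\infty$ and $i\ge1$. The element $a^ib^j$ has
$$\mathbf p=(0,\dots,0,1,i+j-1)\ \text{ if } j>0,\qquad \mathbf p=(j,0,\dots,0,i)\ \text{ if } j<0.\tag{1}$$
Let $J=\{1,-1,-2,\dots,-\infty\}$. Walsh's theorem gives:

**(E)** *If $i_n\to+\infty$, $j_n\ne0$ and $\min(j_n,1)\to j\in J$, then $a^{i_n}b^{j_n}$ converges in $\overline{A_{ab}}$ to a point $a^\infty b^j$ depending only on $j$. These points are distinct and singular.*

Indeed, the limiting word is $aaa\cdots$, whereas $p_{m-2}>p_0$.

Let $\{a,b,c\}$ be a triangle. A *$b$-arm* is a set of singular points of sheets, of one of two kinds.

* The set $\{a^\infty b^j\}$, where $j\in J$.
* Suppose all three labels are $3$. Write $bacbac\cdots=s_1s_2\cdots$, choose a *sign* $\varepsilon=\pm1$, and put
$$u_k=s_1^\varepsilon\cdots s_{2k-2}^\varepsilon,\qquad D_k=u_kA_{s_{2k-1}s_{2k}}.$$
The arm of *length* $K\in\{1,2,\dots,\infty\}$ consists of the points $u_k\cdot s_{2k}^\infty s_{2k-1}^\varepsilon\in\overline{D_k}$, for integers $1\le k\le K$.

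Exchanging $b$ and $c$ defines *$c$-arms*. A *chain* is the union of a $b$-arm and a $c$-arm, or an image of such a union under left translation and possibly inversion.

For $\xi\in\overline A$, let $\mathcal N(\xi)$ be the set of sheets on which $\xi$ is singular. Let $\Sigma(\xi)=\{\xi|_D:D\in\mathcal N(\xi)\}$.

**Theorem B.** *The map $\xi\mapsto\Sigma(\xi)$ is a bijection from the non-Busemann horofunctions of $A$ onto the collection consisting of*

1. *all singletons $\{\eta\}$, where $\eta$ is a singular point of a sheet, and*
2. *all chains.*

*The horofunction is recovered by*
$$\xi(x)=\min_{D\in\mathcal N(\xi)}\big(d(x,\pi_Dx)+\xi(\pi_Dx)\big).\tag{2}$$

Thus a non-Busemann point is singular on exactly one sheet in the triangle-free case. It is singular on at most two if there is no $(3,3,3)$ triangle. Otherwise the number can be any positive integer or infinite.

Walsh's theorem is the rank-two input to the proofs. We do not treat dual generators, or groups violating (H).

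## 2. Two-generator groups

For a freely reduced word $w$ in $A_{st}$, with $m=m_{st}<\infty$, let $\operatorname{Pos}(w)$ and $\operatorname{Neg}(w)$ be the lengths of its longest positive and longest negative alternating subwords, each capped at $m$. Put $\kappa=\operatorname{Pos}+\operatorname{Neg}$. Mairesse and Mathéus [MM, Proposition 4.3] proved that
$$w\text{ is geodesic}\iff\kappa(w)\le m.\tag{3}$$
The case $m=2$ is elementary. A *syllable* is a maximal subword that is a power of one generator. Clearly $\kappa(w)$ is at most the number of syllables.

**Lemma 1.** *Let $f=d(\cdot,z)$ on $A_{st}$, with label $m\le\infty$.*

*(a) No vertex has two descending edges with the same name. Thus $x\langle s\rangle$ has a unique lowest point $x{\downarrow}s$, and $f$ increases away from it along the line.*

*(b) If $x$ has descents of both names, then $m<\infty$, and every geodesic word $w$ from $x$ to $z$ has $\kappa(w)=m$, hence at least $m$ syllables. In particular $x{\downarrow}s$ has a $t$-descent, and if $m\ge3$ then $(x{\downarrow}s){\downarrow}t$ has an $s$-descent.*

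*(c) If $x$ has a $t$-descent and $x\to y$ is named $s$, then $y$ has a $t$-descent.*

*(d) A reduced word with at most $m$ syllables is geodesic.*

*Proof.* The case $m=\infty$ is clear, so let $m<\infty$. Part (d) follows from (3). Let $w$ be a geodesic word from $x$ to $z$, with first letter $\sigma$. The graph is bipartite, so $x\to x\tau$ exactly when $\tau^{-1}w$ is not geodesic.

Since $\kappa(\sigma w)=\kappa(w)$, the edge to $x\sigma^{-1}$ does not descend. This proves (a).

If $x\to x\tau$ and $\tau$ has the other name, then $m<\kappa(\tau^{-1}w)\le\kappa(w)+1$. This proves (b).

For (c), let $y=x\sigma$, and let $x\to x\tau$ be named $t$. By (b), $y\ne z$. If $y$ had no $t$-descent, we could take $w=\sigma\sigma w'$. Then $\kappa(\tau^{-1}\sigma w')=\kappa(\tau^{-1}w)>m$, so $y\to y\tau$, a contradiction. ∎

Part (c) and the first assertions of (a) and (b) are local. They therefore hold for every $f\in\overline{A_{st}}$.

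## 3. Gates

For large type, formula (4) below is essentially the uniqueness of longest two-generator divisors proved in [CHR]. We give an independent proof under (H), which also yields (T). It uses the familiar method of building a universal cover level by level, as in [CCHO].

**Proposition 2.** *For every $z\in A$ and every sheet $D$, with intrinsic metric $d_D$, there is a point $\pi_Dz\in D$, the* gate, *such that*
$$d(x,z)=d_D(x,\pi_Dz)+d(\pi_Dz,z)\qquad(x\in D).\tag{4}$$
*Moreover, $d(\cdot,z)$ satisfies (T).*

*Proof.* We may take $z=1$. We build graphs $\{o\}=Y_0\subset Y_1\subset\cdots$ with oriented edges labelled by $S$, such that each letter of $S^{\pm1}$ can be read in at most one way from each vertex. They carry a label-preserving map $\phi$ to $A$ with $\phi(o)=1$, and a height $h:Y_N\to\{0,\dots,N\}$ with $h(o)=0$. Every vertex other than $o$ will have a lower neighbour. We also require:

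$(*)$ For each pair $s,t$, each component $C$ of the graph formed by all vertices of $Y_N$ and the edges named $s$ or $t$ is a copy of a ball in $A_{st}$. If $g$ is its centre, its radius is $N-h(g)$, and $h=h(g)+d_C(\cdot,g)$ on $C$.

Suppose $Y_N$ has been built. Lemma 1 applies to $h$ on each such component.

*Claim. There is no triangle $\{r,s,t\}$ and vertex $x$ with $r$- and $s$-descents such that $x{\downarrow}s$ has a $t$-descent.*

Otherwise take a lowest example, and put $x'=x{\downarrow}s$. By (H) and Lemma 1(b), $x'$ has an $r$-descent and $x'{\downarrow}r$ has an $s$-descent. So $x'$ is a lower example, for the ordering $(t,r,s)$. This proves the Claim.

A *stub* is a pair $(y,\sigma)$ such that the letter $\sigma$ cannot be read from $y$. Then $h(y)=N$, and the stub represents an edge leaving each relevant ball in $(*)$. Two stubs with different names $s,t$ are *matched* if they lie in the same $\{s,t\}$-component and their edges end at the same vertex of $A_{st}$.

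We show that each stub is matched with at most one other. Suppose $(y,\sigma)$, named $s$, is matched with two stubs, named $r$ and $t$. Lemma 1(a) gives $r\ne t$. Put $x=y{\downarrow}s$. Apply Lemma 1(b) to the common endpoints in $A_{rs}$ and in $A_{st}$. It shows that $m_{rs},m_{st}<\infty$ and that $x$ has $r$- and $t$-descents. Hence $m_{rt}<\infty$, and $\{r,s,t\}$ is a triangle. So $m_{st}\ge3$, and $x{\downarrow}t$ has an $s$-descent. This contradicts the Claim.

Form $Y_{N+1}$ by turning stubs into edges, adding one vertex of height $N+1$ for each matched pair and for each unmatched stub. The map $\phi$ extends. A new vertex has at most two edges, and if they are named $s,t$, they come from the same $\{s,t\}$-component. Thus no two components merge. By Lemma 1(a) and bipartiteness, each old component becomes the next larger ball. All other components are single new vertices. So $(*)$ persists.

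In $Y=\bigcup Y_N$, every letter can be read everywhere, and every relator labels a closed path. Hence $A$ acts transitively on $Y$ on the right, and $g\mapsto og$ is inverse to $\phi$. So $Y$ is the Cayley graph, $h=d(\cdot,1)$, and $(*)$ gives (4).

Finally, if $x\to y$ violated (T), then $y{\downarrow}s=x{\downarrow}s$ would have a $t$-descent by Lemma 1(c). This contradicts the Claim. ∎

Taking $z\in D$ in (4) shows that $d_D=d$ on $D$. By Lemma 1(a), formula (4) also holds for lines. It follows from (4) that lines and sheets contain all geodesics between their points.

If $z_n\to\xi$ in $\overline A$, then $\xi|_D=\lim\pi_Dz_n\in\overline D$, and $\xi$ satisfies (T). Every edge lies in a sheet, so $\overline A\to\prod_D\overline D$ is a continuous injection. By compactness it is an embedding.

## 4. Proof of Theorem A

Suppose $f$ changes by exactly one along every edge. Write $x\succeq y$ if there is a descending path from $x$ to $y$. Equivalently, $f(x)-f(y)=d(x,y)$, and then every geodesic from $x$ to $y$ descends. If $E$ is a line or sheet, (4) gives
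$$x\in E,\ x\succeq v\quad\Longrightarrow\quad x\succeq\pi_Ev\succeq v.\tag{5}$$

The next criterion is standard; compare [WW]. It holds in any connected locally finite graph.

**Lemma 3.** *Such a function $f$ is a regular point if and only if any two vertices have a common lower bound.*

*Proof.* If $f=d(\cdot,z)$, use $z$. If $f=\lim(d(\cdot,\gamma_n)-n)$ for a geodesic ray $\gamma$, then each $x$ satisfies $x\succeq\gamma_n$ for large $n$.

Conversely, enumerate the vertices $x_1,x_2,\dots$, and choose $v_1\succeq v_2\succeq\cdots$ with $x_n\succeq v_n$. Then $f=d(\cdot,v_n)+f(v_n)$ on $x_1,\dots,x_n$. The $v_n$ are eventually constant or lie along a geodesic ray. ∎

Call $f$ *admissible* if it satisfies (T) and $f|_D\in\overline D$ for every sheet $D$. A *cell* is a line or a sheet with finite label.

**Lemma 4.** *Let $f$ be admissible and $E$ a cell. If $x\in E$ has a descending edge leaving $E$, then every descending path from $x$ within $E$ lies in a line. In particular, no vertex has descents of three names.*

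*Proof.* Let $r$ name the edge leaving $E$. Suppose a descending path in $E$ starts with $s$-edges $x=x_0\to\cdots\to x_k$, where $k\ge1$, followed by a $t$-edge. By Lemma 1(c), every $x_i$ has an $r$-descent. Hence $m_{rs},m_{rt}<\infty$, and $\{r,s,t\}$ is a triangle. The edge $x_{k-1}\to x_k$ violates (T).

If $x$ had descents named $r,s,t$, Lemma 1(c) would produce such a path in the cell $xA_{st}$. ∎

The following lemma plays the role of the critical sequences of [HR].

**Lemma 5.** *Let $f$ be admissible and regular on every sheet. Suppose $x\succeq y$ and $x\succeq v$, with $x,y$ in a common cell. Then $y$ and $v$ have a common lower bound in a cell containing $v$.*

*Proof.* Induct on $d(x,v)$. If $v=x$, take $y$. Otherwise let $r$ name the first edge of a geodesic from $x$ to $v$.

Some cell $E$ contains both this edge and $y$. Indeed, if the given cell does not, Lemma 4 shows that either $y=x$, or $y\in x\langle s\rangle$ and $x$ has an $s$-descent. Take $E=x\langle r\rangle$ in the first case and $E=xA_{rs}$ in the second. The latter is a cell by Lemma 1(b).

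Put $x'=\pi_Ev$. Then $x'\succeq v$ and $d(x',v)<d(x,v)$. The points $x',y$ have a common lower bound $y'\in E$, by Lemma 3 for a sheet and by Lemma 1(a) for a line. Apply the induction hypothesis to $x',y',v$. ∎

*Proof of Theorem A.* Let $f\in\overline A$ be regular. It is admissible by Section 3. Two points of a sheet $D$ have a common lower bound $v$, and $\pi_Dv$ is another by (5). So $f|_D$ is regular.

Conversely, let $f$ satisfy (T) and be regular on every sheet. Fix a vertex $u$. Suppose $x$ and $u$ have a common lower bound $v$, and $y$ is adjacent to $x$. If $y\to x$, then $v$ is also below $y$. If $x\to y$, Lemma 5 gives a common lower bound of $y$ and $v$. By connectedness, every vertex has a common lower bound with $u$. Lemma 3 applies. ∎

## 5. The structure of singular points

Fix a singular point $\xi=\lim z_n$, and put $\mathcal N=\mathcal N(\xi)$. By Theorem A, $\mathcal N\ne\emptyset$. Its members have labels in $[3,\infty)$. For $D\in\mathcal N$ we have three facts.

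* **(F1)** Each line of $D$ contains $\pi_Dz_n$ for only finitely many $n$. Otherwise $\xi|_D$ would be regular.
* **(F2)** If an edge at $x\in D$ leaves $D$ and descends for $d(\cdot,z_n)$, then $\pi_Dz_n$ lies on a line through $x$. This is Lemma 4.
* **(F3)** No $\xi$-descending edge leaves $D$. This follows from (F1) and (F2).

Put
$$\xi^D(x)=d(x,\pi_Dx)+\xi(\pi_Dx)=\min_{y\in D}\big(d(x,y)+\xi(y)\big).$$
This function is $1$-Lipschitz, and $\xi^D\ge\xi$.

**Lemma 6.** *If $D\in\mathcal N$ and $\xi(x)<\xi^D(x)$, then some $E\in\mathcal N$ meets $D$ and satisfies $\xi^E(x)<\xi^D(x)$.*

*Proof.* Let $p=\pi_Dx$. On a geodesic from $p$ to $x$, let $y'$ be the first vertex with $y'\not\succeq p$, and let $y$ precede it. Then $\pi_Dy'=p$, $y\succeq p$ and $y\to y'$.

For large $n$, the same relations hold for $d(\cdot,z_n)$, with which we now work. Lemma 5 gives a cell $E\ni p$ containing a point below $y'$. Hence $y'\succeq\pi_Ez_n$. Pass to a subsequence on which $E$ is constant. By (4), $y'\succeq\pi_Ey'$. In the limit, $\xi^E(y')=\xi(y')$, so
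$$\xi^E(x)\le d(x,y')+\xi(y')<\xi^D(x).$$

It remains to show that $E\in\mathcal N$. We have $\pi_Ez_n\notin D$, since otherwise $y'\succeq\pi_Dy'=p$. Follow a geodesic from $p$ to $\pi_Ez_n$ until it first leaves $D$, from a vertex $p_n$ along an edge named $c$. By (F1) and (F2), $p_n$ tends to infinity. Consequently $D$ and $E$ have types $\{a,b\}$ and $\{a,c\}$, and $p_n=pa^{i_n}$ with $|i_n|\to\infty$.

The same two facts give $\pi_Dz_n=p_nb^{j_n}$ with $j_n\ne0$, for large $n$. So $p_n$ has $b$- and $c$-descents. Thus $\{a,b,c\}$ is a triangle and $m_{ac}\ge3$. By Lemma 4, $\pi_Ez_n=p_nc^{l_n}$ with $l_n\ne0$. Now (E), after translation and possibly inversion, shows that $E\in\mathcal N$. ∎

Join two members of $\mathcal N$ if they meet, and let $\mathcal N_0$ be a connected component. Iterating Lemma 6 gives $\xi=\min_{D\in\mathcal N_0}\xi^D$. So a vertex of any $D'\in\mathcal N$ has a descending path into some $D\in\mathcal N_0$. By (F3), $D'$ meets $D$.

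Therefore **$\mathcal N$ is connected and (2) holds**. By connectedness, $\Sigma(\xi)$ determines $\xi$ on $\bigcup\mathcal N$ up to one constant. Hence $\Sigma$ is injective.

### Junctions

Suppose distinct $D,E\in\mathcal N$ meet at $x$. The vertex $x$ has a $\xi$-descending edge, which lies in both sheets by (F3). So their types are $\{a,b\}$ and $\{a,c\}$, and they share the line $L=x\langle a\rangle$. Call such a line a *junction*.

From now on, $n$ is large and descents refer to $d(\cdot,z_n)$. By (F1), the point $p_n=\pi_Lz_n$ has both a $b$-descent and a $c$-descent. Thus $\{a,b,c\}$ is a triangle. By Lemma 4, no third member of $\mathcal N$ contains $L$, and
$$\pi_Dz_n=p_nb^{e_n(L,D)},\qquad \pi_Ez_n=p_nc^{e_n(L,E)}\tag{6}$$
for nonzero integers $e_n(L,D)$ and $e_n(L,E)$. By (F1), $p_n$ tends to infinity, towards the end of $L$ along which $\xi$ decreases.

After passing to a diagonal subsequence, assume that every $e_n(L,D)$ has a limit $e(L,D)\in\mathbb Z\cup\{\pm\infty\}$.

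**Lemma 7.** *In this situation, suppose $D$ contains another junction $L'$. Then all labels of $\{a,b,c\}$ equal $3$, and for some $\varepsilon=\pm1$,*
$$e(L,D)=\varepsilon,\qquad e(L',D)=-\varepsilon,\qquad L'=xb^\varepsilon a^\varepsilon\langle b\rangle.$$
*If $\pi_Lz_n=xa^i$, then $\pi_{L'}z_n=xb^\varepsilon a^\varepsilon b^i$. The other member of $\mathcal N$ containing $L'$ has type $\{b,c\}$. In particular, $D$ contains at most two junctions.*

*Proof.* Fix $x'\in L'$ and put $h=x^{-1}x'$. Write $g=\pi_Dz_n=xa^ib^j$, suppressing the index $n$.

If $L'$ were an $a$-line, (6) would give $h=a^ib^{j-j'}a^{-i'}$ with $j\ne j'$ and $|i|,|i'|\to\infty$. This word is geodesic by Lemma 1(d), which is absurd because $h$ is fixed.

So $L'$ is a $b$-line, and $h=a^ib^ja^{-j'}b^{-i'}$, where $j'=e_n(L',D)$ and $|i'|\to\infty$. Lemma 1(d) now forces $m_{ab}=3$. Use the representation
$$a\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
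Comparing second rows in $a^{-i}hb^{i'}=b^ja^{-j'}$ gives
$$h_{22}=1+jj',\qquad h_{21}-i'h_{22}=-j.$$
The first equation bounds $j$, and the second then forces $h_{22}=0$. Thus $j=-j'=\varepsilon$, where $\varepsilon=-h_{21}=\pm1$. It follows that
$$\pi_{L'}z_n=xa^ib^\varepsilon a^\varepsilon=xb^\varepsilon a^\varepsilon b^i.$$

Let the other sheet at $L'$ have type $\{b,c'\}$. Put $F=gA_{bc}$ and $F'=gA_{ac'}$. The vertex $p_n$ has $b$- and $c$-descents, whereas $g=p_nb^\varepsilon$ has no $b$-descent. By Lemma 1(b), every geodesic from $g$ to $\pi_Fz_n$ starts with name $c$ and has at least two syllables. The same holds in $F'$ with $c'$. Lemma 4 forces $c'=c$.

The vertex $g{\downarrow}c=gc^\mu$ therefore has both $a$- and $b$-descents. By Lemma 4 again,
$$\pi_Fz_n=p_nb^\varepsilon c^\mu b^\nu,\qquad \mu,\nu\ne0.\tag{7}$$
Lemma 1(b) gives $m_{bc}=3$. Symmetrically, $m_{ac}=3$. ∎

For a sheet $D$ with two junctions, write $\mu_n(D)$ for the exponent $\mu$ just defined. It does not depend on which junction is called $L$.

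**Lemma 8.** *In the situation of Lemma 7, either $e_n(L,E)=-\varepsilon$ or $\mu_n(D)=\varepsilon$. If $E$ also has two junctions, then $\mu_n(E)=\mu_n(D)$.*

*Proof.* Define $l,\mu'$ by $p_n{\downarrow}c=p_nc^l$ and $(p_nc^l){\downarrow}b=p_nc^lb^{\mu'}$. Then $l=e_n(L,E)$, and $\mu'=\mu_n(E)$ when the latter is defined. Both exponents can be computed in $F$ from (7). By inversion, assume $\varepsilon=1$, and put $w=bc^\mu b^\nu$.

If $\mu=1$, then $w=c^\nu bc$. Lemma 1(b),(d) give $l=\nu$ and $\mu'=1$.

Suppose $\mu\ne1$. By Lemma 1(b), $\kappa(w)=3$, which forces $\nu<0$. Then $w=c^{-1}w'$, where $w'=b^\mu cb^{\nu+1}$. Both words $c^{\pm1}w'$ have $\kappa\le3$, so they are geodesic. Hence $l=-1$. Since $cb^{\nu+1}$ has at most two syllables, $\mu'=\mu$. ∎

Call a junction *straight* if its two limiting exponents are $1$ and $-1$.

*At most one junction is not straight.* Otherwise, by connectedness, there is a path $L_0,E_1,L_1,\dots,E_k,L_k$ of junctions and sheets in which exactly the two end junctions are not straight. Put $\varepsilon=e(L_0,E_1)$. Lemma 7 gives $e(L_k,E_k)=-\varepsilon$. For large $n$, Lemma 8 yields
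$$\varepsilon=\mu_n(E_1)=\cdots=\mu_n(E_k)=-\varepsilon,$$
a contradiction.

Suppose $|\mathcal N|>1$. Choose a junction $L$ such that all other junctions are straight. After translation and possibly inversion, $L=\langle a\rangle$ and its gates tend to its positive end. Walk from $L$ into the sheet $A_{ab}$.

If this sheet has no other junction, (6) and (E) give an arm $\{a^\infty b^j\}$. Otherwise, Lemma 7 and straightness show inductively that the $k$th junction is $u_k\langle s_{2k}\rangle$, the $k$th sheet is $D_k$, and
$$\xi|_{D_k}=u_k\cdot s_{2k}^\infty s_{2k-1}^\varepsilon.$$
The walk never returns to $L$. Indeed, for $k>1$ the word $u_k$ starts with $b^\varepsilon$ and is geodesic by its exponent sum, so $u_k\notin\langle a\rangle$.

We obtain a $b$-arm in this direction and a $c$-arm in the other. By connectedness they exhaust $\mathcal N$. Hence **$\Sigma(\xi)$ is a singleton or a chain**.

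## 6. Realisation

To finish Theorem B, we realise every singleton and every chain. We pass to convergent subsequences without further comment.

Let $\eta\in\overline D$ be singular, and choose $z_n\in D$ converging to it. No edge descending for $d(\cdot,z_n)$ leaves $D$. By (6), the limit $\xi\in\overline A$ has no junction in $D$. So $\Sigma(\xi)=\{\eta\}$.

Now consider the union of a $b$-arm and a $c$-arm. We take $z_n=a^nw_n$. Below we construct an element $w$ when all parameters are finite. The element $w_n$ is obtained by using $-n$ for an exponent $-\infty$, and $n$ for an infinite length.

Left multiplication by $a$ preserves $A_{ab}$ and $A_{ac}$. In the $(3,3,3)$ case it preserves every $D_k$, because $au_k=u_ks_{2k}$. For all these sheets,
$$\pi_D(a^nw)=a^n\pi_Dw.$$
It therefore suffices to give $w$ the correct gates and to check that $\mathcal N$ does not continue past a finite end of the chain.

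### Case 1: the triangle is not $(3,3,3)$, or both arms have exponent at most $-2$

The arms are $\{a^\infty b^j\}$ and $\{a^\infty c^l\}$. It suffices to find $w\in A_{bc}$ with gates $b^j$ on $\langle b\rangle$ and $c^l$ on $\langle c\rangle$. No descending edge leaves $A_{bc}$, so these are also its gates on $A_{ab}$ and $A_{ac}$. Lemma 7 then excludes further junctions.

Suppose $l=\pm1$; the case $j=\pm1$ is symmetric. Let $y=c^lb^lc^l\cdots$ have $m_{bc}-1$ letters, and let $t$ be the next name in the alternation. Put $w=b^jy=yt^j$. Deleting the first syllable of either expression leaves $m_{bc}-1$ syllables. Lemma 1(b),(d) give the required gates.

Otherwise $j,l<0$. By inversion and symmetry, it suffices to realise gates $b^P$ and $c^Q$ with $P\ge Q\ge1$. Put $w=b^{P-Q}\Delta^Q$, where $\Delta$ now belongs to $A_{bc}$. For $i,k\ge0$, the normal form of $c^{-k}b^i$ has $\Delta$-exponent $-k$. This is the computation (1), read backwards. Hence $c^{-k}w$ is positive exactly when $k\le Q$. Likewise, $b^{-k}w$ is positive exactly when $k\le P$. An element is positive exactly when its length equals its exponent sum, so the gates are as required.

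### Case 2: the triangle is $(3,3,3)$ and both arms have a sign

Let the $b$-arm have sign $\varepsilon$ and length $K$, and let the $c$-arm have length $K'$.

Identify the Coxeter group $W$ on $a,b,c$ with the chambers of the equilateral tiling of the plane. Distance is the number of separating walls. Let $v_i$, $i\in\mathbb Z$, be the vertices of a horizontal wall, from left to right. Place the identity chamber above $[v_0,v_1]$, with $v_0$ of type $\{a,b\}$ and $v_1$ of type $\{a,c\}$. Moving left from it along its row reads $bacbac\cdots$. Moving right reads $cabcab\cdots$.

If the signs of the arms agree, let $\omega$ be the identity chamber. Otherwise let $\omega$ be the chamber above $[v_{K'},v_{K'+1}]$. Define $\iota:W\to A$ by $\iota(1)=1$ and the following rule: crossing a side of type $s$ away from $\omega$ multiplies on the right by $s^\varepsilon$. This is well defined, because going round a vertex reads an Artin relator.

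The six chambers at $v_i$ map into a sheet $E_i$. The sheets of the prescribed chain are exactly $E_{1-K},\dots,E_{K'}$.

Both $\iota$ and the projection from $A$ to its Coxeter group are $1$-Lipschitz. Their composite is the isometric inclusion of the standard parabolic subgroup $W$. Consequently, for any chamber $q$, the gate $\pi_{E_i}\iota(q)$ is the image of the chamber at $v_i$ nearest to $q$. That chamber lies in the same sector as $q$, among the six cut out by the walls through $v_i$.

Let $O$ be the apex of the equilateral triangle above $[v_{1-K},v_{K'}]$. Let $q$ be the downward-pointing chamber with lowest vertex $O$, and put $w=\iota(q)$. The chamber $q$ lies in the upward vertical sector at $v_i$ exactly when $1-K\le i\le K'$. So the gates along the $b$-arm are $u_ks_{2k-1}^\varepsilon$, and
$$a^nu_ks_{2k-1}^\varepsilon=u_ks_{2k}^ns_{2k-1}^\varepsilon$$
has the required limit. The same holds along the $c$-arm.

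By Lemma 7, a continuation past a finite end would have to use $E_{-K}$ or $E_{K'+1}$. But the gate of $w$ in $E_{-K}$ is $u_{K+1}$, and the points $a^nu_{K+1}$ lie in a fixed line. So $E_{-K}\notin\mathcal N$. The other end is identical.

### Case 3: the remaining chains

Up to exchanging $b$ and $c$, the triangle is $(3,3,3)$, the $b$-arm is $\{a^\infty b^j\}$ with $j\le-2$, and the $c$-arm has sign $\varepsilon$ and length $K'$.

Use the construction of Case 2 with $K=1$ and $\omega=1$. The chamber $q$ has a side on the wall $B$ containing the $b$-side of the identity chamber. Let $y$ be its neighbour across $B$, so $q=by=yt$ for a generator $t$. Since $y$ is on the same side of $B$ as the identity,
$$\iota(q)=b^\varepsilon\iota(y)=\iota(y)t^\varepsilon.$$
Put $w=b^j\iota(y)=\iota(y)t^j$.

At $v_0$, the chamber $y$ lies in the sector of the identity. So $\pi_{A_{ab}}\iota(y)=1$ and $\pi_{A_{ab}}w=b^j$.

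Now let $i\ge1$. The vertex $v_i$ lies strictly on the same side of $B$ as $y$. Both elements $\iota(y)t^{\pm1}$ project to $q$, so both are one step farther from $E_i$ than $\iota(y)$ is. They therefore have the same gate in $E_i$ as $\iota(y)$. By (4), every $x\in E_i$ has gate $\iota(y)$ on the line $\iota(y)\langle t\rangle$. Hence $d(x,w)=d(x,\iota(y))+|j|$, and
$$\pi_{E_i}w=\pi_{E_i}\iota(y)=\pi_{E_i}\iota(q).$$

Thus the $c$-arm is realised, and ends where prescribed, exactly as in Case 2. The $b$-arm does not continue, by Lemma 7, because $|j|\ge2$. This completes the proof of Theorem B. ∎
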